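# A short proof, without disintegration, that the projection and embedding distances agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Lim proved that two natural ways of comparing probability measures on $\mathbb R^m$ and $\mathbb R^n$ give the same value, for every Wasserstein metric and every $f$-divergence. We give a one-page proof from the definitions. It uses no disintegration, gluing lemma, optimal coupling or duality, and it does not assume the data-processing inequality. It covers all four cases treated by Cai and Lim, and needs no moment or density assumptions.

## 1. The theorem

All sets and measures are Borel unless stated otherwise. For $m\le n$, let $\Phi$ be the set of maps $\varphi(x)=Vx+b$ from $\mathbb R^n$ to $\mathbb R^m$ with $VV^{\mathsf T}=I_m$. Write $\varphi\nu$ for the image of a measure $\nu$ under $\varphi$.

Let $\mu$ and $\nu$ be probability measures on $\mathbb R^m$ and $\mathbb R^n$. A distance $d$ between measures of equal dimension gives a *projection distance* and an *embedding distance*:
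$$
d^-(\mu,\nu)=\inf_{\varphi\in\Phi}d(\mu,\varphi\nu),\qquad
d^+(\mu,\nu)=\inf_{\varphi\in\Phi}\ \inf_{\alpha:\ \varphi\alpha=\mu}d(\alpha,\nu).
$$

**Wasserstein distances.** For $1\le p\le\infty$, $W_p(\alpha,\nu)$ is the infimum of $\|X-X'\|_{L^p}$ over all couplings $X\sim\alpha$, $X'\sim\nu$, with the Euclidean norm. The value $\infty$ is allowed.

**Divergences.** Let $f:(0,\infty)\to\mathbb R$ be convex with $f(1)=0$, and put $f(0)=f(0+)$, which may be $+\infty$. Fix a constant $\kappa$ with $\lim_{t\to\infty}f(t)/t\le\kappa\le\infty$. If $\alpha=h\nu+\alpha^\perp$ is the Lebesgue decomposition of $\alpha$ with respect to $\nu$, set
$$
D(\alpha,\nu)=\int f(h)\,d\nu+\kappa\,\|\alpha^\perp\|. \tag{1}
$$
Here $\|\alpha^\perp\|$ is the total mass, and $\infty\cdot0=0$. The integral lies in $(-\infty,\infty]$ because $f$ has an affine minorant.

When $\alpha\ll\nu$, this is the $f$-divergence of [1, Definition III.1]. Taking $\kappa=\infty$ amounts to omitting all other pairs from the infima. Taking the least allowed $\kappa$ gives Csiszár's extension [4] to arbitrary pairs. That extension includes the total variation distance and the Jensen–Shannon divergences of arbitrary measures; Section 4 records the formulas.

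> **Theorem.** Let $d=W_p$ or $d=D$, and let $\mu,\nu$ be any probability measures on $\mathbb R^m,\mathbb R^n$. For every $\varphi\in\Phi$,
> $$\inf_{\alpha:\ \varphi\alpha=\mu}d(\alpha,\nu)=d(\mu,\varphi\nu). \tag{2}$$
> Consequently $d^+(\mu,\nu)=d^-(\mu,\nu)$. Both equalities remain true under either of the following restrictions.
>
> (a) $d=W_p$, the measures $\mu,\nu$ have finite $p$th moments, and $\alpha$ is required to have one too.
>
> (b) $d=D$, the measures $\mu,\nu$ have Lebesgue densities, and $\alpha$ is required to have one too.

This contains the main theorem of Cai and Lim [1, Theorem I.2] in each of its four precise forms. Their Theorem II.2 is case (a). Their Theorem III.4, under the standing density assumptions of that section, follows from (b). Their Theorems IV.2 (Jensen–Shannon) and V.2 (total variation) are instances of the unrestricted statement.

## 2. Previous proofs and what is new

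Cai and Lim prove the four forms separately, with five auxiliary lemmas. Each proof disintegrates $\nu$ along the fibres of $\varphi$. The Wasserstein proof also uses optimal couplings and a moment estimate, and the total variation proof uses the Hahn decomposition. Talbut et al. [12] follow their strategy for tropical Wasserstein distances.

The shortest route I know from existing results is as follows.

- For $W_p$, lift a coupling of $\mu$ and $\varphi\nu$ exactly to a coupling of $\mu$ and $\nu$. Lifting results of this kind appear in [9, Lemma 6], [5, Lemma 3.3] and [10]. This step is a form of the gluing lemma [13, Lemma 7.6], which is usually proved by disintegration and which contains the whole difficulty.
- For divergences, combine the data-processing inequality [4] with the reweighting of $\nu$ known as Jeffrey's rule [7]. Jiang et al. [8, Lemma 3.1] recently proved the optimality of this reweighting in the absolutely continuous case, again by disintegration and Jensen's inequality on each fibre.

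**The contribution here is a complete proof that never conditions on a fibre.** For $W_p$, the point is that exact gluing is unnecessary. Gluing along small cubes already satisfies the constraint $\varphi\alpha=\mu$ *exactly*. Only the cost has an error, and the infimum removes it. One explicit sum of product measures therefore replaces the gluing lemma. For divergences, one short argument replaces three proofs and handles singular measures at the same time. Beyond basic integration, it uses only the Lebesgue decomposition that defines $D$.

The individual devices are classical. Clément and Desch [3] avoided disintegration by discretization in proving the triangle inequality for $W_p$. Sums of products over cubes occur in the block approximation of Carlier et al. [2]. Regarding a convex function of a measure as a measure goes back to Goffman and Serrin [6], and supporting lines are the usual route to Jensen's inequality. Keeping the complementary coordinates fixed is already part of Cai and Lim's construction. To my knowledge, the theorem has not previously been proved by these elementary means.

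## 3. Proof of the theorem

It suffices to prove (2) and then take the infimum over $\varphi$.

Put $E=\mathbb R^m$ and $F=\mathbb R^{n-m}$, a single point if $m=n$. Complete the rows of $V$ to an orthonormal basis, and let $V'$ be the matrix of new rows. The map $x\mapsto(Vx+b,V'x)$ is an isometry onto $E\times F$. It preserves $W_p$, $D$, finiteness of moments and existence of densities. We may therefore assume that
$$\varphi(y,u)=y\qquad\text{on }E\times F.$$
Let $\beta$ be the first marginal of $\nu$. Call $\alpha$ a *lift* if its first marginal is $\mu$. We must show that the infimum of $d(\alpha,\nu)$ over lifts equals $d(\mu,\beta)$.

### Wasserstein distances

*Lower bound.* Deleting the $F$-coordinates turns a coupling of a lift $\alpha$ with $\nu$ into a coupling of $\mu$ with $\beta$, and does not increase distances. Hence $W_p(\alpha,\nu)\ge W_p(\mu,\beta)$.

*Upper bound.* Let $\gamma$ be any measure on $E\times E$ with first marginal $\beta$ and second marginal $\mu$. Partition $E$ into countably many half-open cubes $Q$ of diameter $\varepsilon>0$. The restrictions $\gamma|_{Q\times E}$ and $\nu|_{Q\times F}$ both have mass $\beta(Q)$. Therefore
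$$
\sum_{Q:\ \beta(Q)>0}\frac{\gamma|_{Q\times E}\otimes\nu|_{Q\times F}}{\beta(Q)}
$$
is a probability measure with marginals $\gamma$ and $\nu$. Let $((Y,Z),(Y',U))$ have this law. Then $Y$ and $Y'$ almost surely lie in the same cube, so
$$
|(Z,U)-(Y',U)|=|Z-Y'|\le|Z-Y|+\varepsilon. \tag{3}
$$
Since $Z\sim\mu$, the law $\alpha$ of $(Z,U)$ is a lift. Since $(Y',U)\sim\nu$, inequality (3) gives
$$W_p(\alpha,\nu)\le\|Z-Y\|_{L^p}+\varepsilon.$$
The infimum of the right side over $\gamma$ and $\varepsilon$ is $W_p(\mu,\beta)$. In case (a), both $Z$ and $U$ lie in $L^p$, so $\alpha$ has finite $p$th moment.

### Divergences

Write the Lebesgue decomposition of $\mu$ as $\mu=g\beta+\mu|_N$, where $\beta(N)=0$. Then
$$
D(\mu,\beta)=\int f(g)\,d\beta+\kappa\,\mu(N),\qquad \nu(N\times F)=0. \tag{4}
$$

*Upper bound.* Let $\omega$ be the uniform probability measure on the unit cube of $F$, and put
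$$
\alpha=g(y)\,\nu+\mu|_N\otimes\omega .
$$
Its first marginal is $g\beta+\mu|_N=\mu$. The second summand is carried by the $\nu$-null set $N\times F$, so this formula is the Lebesgue decomposition of $\alpha$. By (1) and (4), $D(\alpha,\nu)=D(\mu,\beta)$. In case (b), both summands have Lebesgue densities.

*Lower bound.* Choose a supporting line of $f$ at each positive rational, and list these lines as $\ell_k(t)=a_kt+c_k$. By convexity, $a_k\le\kappa$ and $f=\sup_k\ell_k$ on $[0,\infty)$. At $t=0$ this uses $f(0)=f(0+)$.

Let $\alpha=h\nu+\alpha^\perp$ be a lift. We may assume $D(\alpha,\nu)<\infty$. Then
$$
\rho(B)=\int_{B\times F}f(h)\,d\nu+\kappa\,\alpha^\perp(B\times F)
$$
defines a finite signed measure on $E$ with $\rho(E)=D(\alpha,\nu)$. Since $\nu(N\times F)=0$, we have $\rho(N)=\kappa\mu(N)$. For $B\subseteq E\setminus N$, the inequalities $f\ge\ell_k$ and $\kappa\ge a_k$ give
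$$
\rho(B)\ge a_k\,\alpha(B\times F)+c_k\,\nu(B\times F)
=a_k\mu(B)+c_k\beta(B)=\int_B\ell_k(g)\,d\beta .
$$
Partition $E\setminus N$ according to which of $\ell_1(g),\dots,\ell_K(g)$ is largest, breaking ties by least index. Adding over the pieces and $N$ gives
$$
D(\alpha,\nu)\ge\int\max_{k\le K}\ell_k(g)\,d\beta+\kappa\,\mu(N).
$$
The integrands are integrable and increase to $f(g)$ as $K\to\infty$. Monotone convergence and (4) give $D(\alpha,\nu)\ge D(\mu,\beta)$. $\qquad\blacksquare$

## 4. Total variation and Jensen–Shannon have the form (1)

These identifications are standard, and we include them for completeness. Let $\alpha=h\nu+\alpha^\perp$, and let $M$ be a $\nu$-null set carrying $\alpha^\perp$.

**Total variation.** Taking complements shows that $\sup_A|\alpha(A)-\nu(A)|=\sup_A(\alpha(A)-\nu(A))$. The latter supremum is attained at $A=\{h>1\}\cup M$, and equals
$$\int(h-1)^+\,d\nu+\|\alpha^\perp\|.$$
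This is (1) with $f(t)=(t-1)^+$ and $\kappa=1$.

**Jensen–Shannon.** For $0<\theta<1$ and $\bar\theta=1-\theta$, the divergence used in [1] is
$$
\tfrac12\mathrm{KL}(\alpha\,\|\,\bar\theta\alpha+\theta\nu)+\tfrac12\mathrm{KL}(\nu\,\|\,\theta\alpha+\bar\theta\nu).
$$
Off $M$, the two likelihood ratios are $h/(\bar\theta h+\theta)$ and $1/(\theta h+\bar\theta)$. On $M$, they are $1/\bar\theta$ and $0$. So this is (1) with
$$
f(t)=\frac t2\log\frac{t}{\bar\theta t+\theta}-\frac12\log(\theta t+\bar\theta),
\qquad
\kappa=\frac12\log\frac1{\bar\theta}=\lim_{t\to\infty}\frac{f(t)}t .
$$
The function $f$ is convex because
$$
2f''(t)=\frac{\theta^2}{t(\bar\theta t+\theta)^2}+\frac{\theta^2}{(\theta t+\bar\theta)^2}>0.
$$

## 5. Complements

Nothing in this section is needed for the theorem.

### The proof works where exact gluing fails

For $W_p$, the argument computes the infimum in (2) without producing a minimizer, which the theorem does not ask for. It applies unchanged to separable metric spaces $E,F$ with the $\ell^2$ product metric: replace the cubes by a countable partition into sets of diameter at most $\varepsilon$. In that generality a minimizer need not exist.

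To see this, split $[0,1]$ into two nonmeasurable sets $A,A'$, each of outer measure one. Outer measure induces a Borel probability measure on each subspace. Let $T\in A$ and $S\in A'$ have these laws. Take
$$
E=([0,1]\times\{0\})\cup(A'\times\{1\})\subset\mathbb R^2,\qquad F=A.
$$
Let $\mu$ be the law of $(S,1)$, and let $\nu$ be the law of $((T,0),T)$. Then $\beta$ is uniform on $[0,1]\times\{0\}$. This is also the law of $(S,0)$, so $W_2(\mu,\beta)=1$.

If $((S,1),U)$ has as its law a lift $\alpha$, then any coupling with $\nu$ has squared cost
$$
1+\mathbb E(S-T)^2+\mathbb E(U-T)^2\ \ge\ 1+\tfrac12\,\mathbb E(S-U)^2 .
$$
The right side depends only on $\alpha$. It exceeds $1$ because $S\in A'$ and $U\in A$ are never equal. Thus (2) holds, but no lift attains the infimum. Exact gluing would produce such a lift, so the proof in Section 3 cannot be using it implicitly.

### Three further distances

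Cai and Lim end their paper by proposing to extend their framework to three other distances. In each case we can decide whether $d^+=d^-$.

**Bhattacharyya: yes.** This distance is $-\log(1-D)$, where $f(t)=1-\sqrt t$ and $\kappa=0$. The map $s\mapsto-\log(1-s)$ is an increasing homeomorphism from $[0,1]$ to $[0,\infty]$, so it commutes with infima.

**Lévy–Prokhorov: yes.** By Strassen's theorem [11], this distance between $\alpha$ and $\nu$ is the infimum of those $r>0$ for which some coupling satisfies $\mathbb P(|X-X'|>r)\le r$. Deleting coordinates preserves this condition, which gives the lower bound in (2). If $r$ is admissible for $(\mu,\beta)$, then (3) shows that $r+\varepsilon$ is admissible for some lift and $\nu$. This gives the upper bound.

**Łukaszyk–Karmowski: no.** Here $d(\alpha,\nu)=\mathbb E|X-X'|$ with $X\sim\alpha$ and $X'\sim\nu$ independent. Let $\mu=\delta_0$ on $\mathbb R$, and let $\nu$ be uniform on $\{(0,1),(0,-1)\}\subset\mathbb R^2$. Projecting to the first coordinate gives $d^-=0$. By the triangle inequality, every point of the plane has mean distance at least $1$ from the two atoms of $\nu$. Hence $d^+\ge1$.

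## References

[1] Y. Cai and L.-H. Lim, Distances between probability distributions of different dimensions, *IEEE Trans. Inform. Theory* 68 (2022), 4020–4031. arXiv:2011.00629.

[2] G. Carlier, V. Duval, G. Peyré and B. Schmitzer, Convergence of entropic schemes for optimal transport and gradient flows, *SIAM J. Math. Anal.* 49 (2017), 1385–1418.

[3] P. Clément and W. Desch, An elementary proof of the triangle inequality for the Wasserstein metric, *Proc. Amer. Math. Soc.* 136 (2008), 333–339.

[4] I. Csiszár, Information-type measures of difference of probability distributions and indirect observations, *Studia Sci. Math. Hungar.* 2 (1967), 299–318.

[5] J. Delon, A. Desolneux and A. Salmona, Gromov–Wasserstein distances between Gaussian distributions, *J. Appl. Probab.* 59 (2022), 1178–1198.

[6] C. Goffman and J. Serrin, Sublinear functions of measures and variational integrals, *Duke Math. J.* 31 (1964), 159–178.

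[7] R. C. Jeffrey, *The Logic of Decision*, McGraw-Hill, 1965.

[8] T. Jiang, T. Butler, T. Wildey, T. Kutta and H. Wang, Iterative data-consistent inversion with multiple push-forward constraints, *Int. J. Uncertain. Quantif.* 16 (2026), no. 3, 27–60. arXiv:2603.00033.

[9] F.-P. Paty and M. Cuturi, Subspace robust Wasserstein distances, *Proc. ICML*, 2019. arXiv:1901.08949.

[10] P. Perrone, Lifting couplings in Wasserstein spaces, *Compositionality* 7 (2025). arXiv:2110.06591.

[11] V. Strassen, The existence of probability measures with given marginals, *Ann. Math. Statist.* 36 (1965), 423–439.

[12] R. Talbut, D. Tramontano, Y. Cao, M. Drton and A. Monod, Probability metrics for tropical spaces of different dimensions, arXiv:2307.02846.

[13] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.
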